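# Haptotaxis with direct degradation: large-data classical solutions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the system $u_t=\Delta u-\nabla\cdot(u\nabla w)$, $w_t=-uw$, and its version with anisotropic myopic diffusion, have global bounded classical solutions in every dimension $n\ge2$. No smallness assumption and no logistic damping are needed. The main estimate is local in space. It therefore also gives, for two classes of degenerate diffusion tensors, global solutions that are classical away from the degeneracy set.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain, and let $\mu\ge0$ and $\gamma\ge1$. We study
$$
\begin{aligned}
&u_t=\nabla\cdot j+\mu u(1-u^\gamma),\qquad j=\mathbb D\nabla u+u\nabla\cdot\mathbb D-u\mathbb D\nabla w,\\
&w_t=-u\,g(w),\qquad j\cdot\nu=0\ \text{ on }\partial\Omega,\qquad (u,w)|_{t=0}=(u_0,w_0).
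\end{aligned}\tag{1}
$$
The matrix $\mathbb D(x)$ is symmetric. We assume that $g\in C^1([0,\infty))\cap C^3((0,\infty))$ and
$$
g(0)=0,\qquad g>0\text{ on }(0,\infty),\qquad \inf_{(0,M]}g'/g>0\ \text{ for every }M>0.
$$
This covers $g(w)=w^m$ for $m\ge1$. A constant sensitivity $\chi>0$ can be absorbed into $w$. The data $u_0,w_0\in C^{2+\alpha}(\overline\Omega)$, $0<\alpha<1$, are positive and satisfy the no-flux condition.

### Known results

* For $\mathbb D=\mathrm{Id}$ and $\mu=0$, (1) is the angiogenesis model of Corrias, Perthame and Zaag [2, 3]. They found its entropy, constructed weak solutions, and proved $L^p$ bounds for data that are small in $L^{n/2}$. For large data, [3] leaves "break-down of regularity or propagation of smoothness" as an open problem.
* For $g(w)=w$, $\mu>0$ and $n\in\{2,3\}$, Heihoff [1] obtained classical solutions for positive definite $\mathbb D$, provided that $\gamma>1$ or $\mu\ge\|w_0\|_\infty$. He also sketched an argument without a source for $n=2$. For degenerate $\mathbb D$ he constructed weak solutions, again using the source. Recent three-dimensional results for related models still impose strong damping [8].
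* In one dimension, the degenerate problem without a source was treated in [4, 5]. Winkler [4] proved convergence to a singular steady state.
* For a *diffusing* signal, $w_t=\Delta w-uw$, large-data regularity was recently proved in $\mathbb R^3$ by Shi, Wang and Yang [6], and in bounded domains of any dimension in the sequel [7]. Those proofs rest on the heat-kernel representation of $w$, which has no counterpart in (1).

To my knowledge, large-data regularity for (1) without strong damping was open for every $n\ge3$, even for $\mathbb D=\mathrm{Id}$.

### New results

**Theorem 1.** Let $\mathbb D\in C^{2+\alpha}(\overline\Omega)$ be positive definite. Then (1) has a unique positive solution that lies in $C^{2+\alpha,1+\alpha/2}(\overline\Omega\times[0,T])$ for every $T$. If $\mu>0$ or $g'(0)>0$, then $u$ is bounded on $\Omega\times(0,\infty)$. If $\mu=0$ and $g'(0)>0$, then
$$
\|u(t)-u_\infty\|_\infty+\|w(t)\|_\infty\le Ce^{-ct},
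$$
where $u_\infty$ is the positive no-flux solution of $\nabla\cdot(\nabla\cdot(\mathbb Du_\infty))=0$ with the same mass as $u_0$.

The core of the paper is a local estimate. Write $B_r=B_r(0)$.

**Theorem 2.** Let $A(x)$ be symmetric on $\overline{B_1}$, with modulus of continuity $\omega$ and $\Lambda^{-1}\le A\le\Lambda$. Let $b(x)$ be measurable with $|b|\le\Lambda$. Let $u,w$ be positive Lipschitz functions on $\overline{B_1}\times[0,T]$ that solve, in the weak sense,
$$
u_t=\nabla\cdot j+\mu u(1-u),\qquad j=A\nabla u+ub-uA\nabla w,\qquad w_t=-ug(w).
$$
Suppose that $w_0\le\Lambda$ and that, for some $K\ge1$,
$$
u_0+\frac{|\nabla w_0|^2}{g(w_0)}\le K,\qquad \sup_t\int_{B_1}u\le K,\qquad \int_0^T\!\!\int_{B_1}u\le K.
$$
Then $u\le CK^N$ on $B_{1/2}\times[0,T]$, where $C$ and $N$ depend only on $n,\Lambda,\omega,g,\mu$.

No boundary condition is involved. Thus Theorem 2 also excludes finite-time blow-up of $u$ for positive classical solutions on $\mathbb R^n$ with bounded mass and such data.

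**Theorem 3.** Let $\mu=0$ and $g(w)=w$. Let $\mathbb D\in C(\overline\Omega)$ be positive semidefinite, and let $Z=\{\det\mathbb D=0\}$ be a null set contained in $\Omega$. Assume one of the following:

* (a) $\mathbb D\in C^{2+\alpha}(\overline\Omega)$;
* (b) $\mathbb D=\varrho\,\mathrm{Id}$, where $\varrho\in C^{2+\alpha}_{\rm loc}(\overline\Omega\setminus Z)$ and $(1+|\nabla\varrho|^2)/\varrho\in L^1(\Omega\setminus Z)$.

Then (1) has a nonnegative solution that is classical on $(\overline\Omega\setminus Z)\times[0,\infty)$. It is a weak solution across $Z$: the distribution $\nabla\cdot(\mathbb Du)$ and the function $u\mathbb D\nabla w$ lie in $L^1(\Omega\times(0,T))$ for all $T$, and
$$
\int_\Omega (u(t)-u_0)\varphi=-\int_0^t\!\!\int_\Omega j\cdot\nabla\varphi\qquad\text{for all }t>0,\ \varphi\in C^1(\overline\Omega).
$$
In case (b), as $t\to\infty$, we have $w(t)\to0$ in $L^1(\Omega)$ and
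$$
u(t)\rightharpoonup \frac{\int_\Omega u_0}{\int_\Omega\varrho^{-1}}\cdot\frac1\varrho\quad\text{in }L^1(\Omega).
$$

Case (b) includes $\varrho=|x|^s$ with $0<s<n$ and $0\in\Omega$. It extends the singular structure formation of [4] to all dimensions. The hypotheses on $\mathbb D$ in Theorem 3 neither contain nor are contained in those of [1], and uniqueness is not claimed in that theorem.

### Idea of the proof

The equation for $w$ does not smooth, so $\nabla w$ remembers the whole past. We therefore integrate the entropy dissipation over the whole past and treat the result as an *elliptic* energy density. It satisfies a Caccioppoli inequality (§2), and its scaled averages decay wherever $w$ drops little on average (§4).

Because $w$ decreases in time, $\int u\,dt$ satisfies a weak Harnack inequality (§3). Smallness of $\int u\,dt$ at *one point* therefore propagates regularity near that point. Each such step uses up a definite amount of $w$ there, so boundedly many steps suffice (§5).

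The entropy comes from [2], and the substitution $a=ue^{-w}$ is classical (see [1]). We use the techniques of De Giorgi and Moser [9] and of partial regularity theory [10]. The distinction between depleted and undepleted points also appears in [6].

## 2. The time-integrated dissipation

In §§2–5 we work under the hypotheses of Theorem 2. Constants depend only on $n,\Lambda,\omega,g,\mu$ and on any displayed subscripts. Note that $0<w\le\Lambda$ and $w_t\le0$. Put $f(u)=\mu u(1-u)$ and $\bar p=2n/(n-1)$.

We write $\langle v\rangle_r$ for the mean of $v$ over $B_r(x)$, and $\|v\|_{p,r}=\langle|v|^p\rangle_r^{1/p}$. The centre $x$ is usually suppressed. Define
$$
d=u+\frac{|\nabla u|^2}{u}+u|\nabla w|^2,\qquad \mathcal D_t=K+\int_0^td\,ds,\qquad U_I=\int_Iu\,ds,
$$
$$
E_t(r)=E_t(x,r)=r^2\langle\mathcal D_t\rangle_r,\qquad X_t(r)=\int_0^t\inf_{\xi\ge0}\|\sqrt u-\xi\|_{1,r}^2\,ds.
$$
Then $|j|^2\le Cud$, and $X_t\le CE_t$ by Poincaré's inequality.

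For $I\subset(0,t)$, Cauchy–Schwarz gives $|\nabla U_I|^2\le U_I\mathcal D_t$. Applying Poincaré's inequality to $\sqrt{U_I}$ on dyadic balls and summing, we obtain
$$
E_t(s)\le Ms^{1/2}\ \text{ for }r\le s\le r_0\quad\Longrightarrow\quad\langle U_I\rangle_r\le C\langle U_I\rangle_{r_0}+CMr_0^{1/2}.\tag{2}
$$

**Lemma 1.** For $0\le t_0\le t_1\le T$ and almost every $x$,
$$
|\nabla w(t_1)|^2\le C\mathcal D_{t_1},\qquad\int_0^{t_1}u|\nabla w|^2\,dt\le C\mathcal D_{t_0}+(w(t_0)-w(t_1))^2\,\mathcal D_{t_1}.
$$

*Proof.* We have $\partial_t(\nabla w/g(w))=-\nabla u$. Since $g$ increases, $g(w(t))U_{(t_0,t)}\le w(t_0)-w(t)$ for $t\ge t_0$. Hence
$$
\frac{|\nabla w|^2}{g(w)}(t)\le2\frac{|\nabla w|^2}{g(w)}(t_0)+2(w(t_0)-w(t))\mathcal D_t.
$$
The case $t_0=0$ gives $|\nabla w(t)|^2/g(w(t))\le C\mathcal D_t$, and hence the first claim. For the second, multiply the displayed inequality by $ug(w)=-w_t$ and integrate over $(t_0,t_1)$. ∎

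Given $B_{2r}(x)\subset B_1$, fix a cutoff $0\le\zeta\le1$ supported in $B_{2r}(x)$, with $\zeta=1$ on $B_r(x)$ and $|\nabla\zeta|^2\le Cr^{-2}\zeta$. Put
$$
[v]=\frac{\int\zeta^2v}{\int\zeta^2},\qquad k(t)=[u],\qquad S(t)=\mu\,[u(u-k)\ln(u/k)]\ge0.
$$
Testing the equation with $\zeta^2$ gives $k'=\beta+[f(u)]$, where $\beta$ is the flux term. Since $[f(u)]\le\mu k$ and $k\le C\langle d\rangle_{2r}$,
$$
|\beta|\le Cr^{-1}\sqrt{k\langle d\rangle_{2r}},\qquad k'\le Cr^{-1}\sqrt{k\langle d\rangle_{2r}}.\tag{3}
$$
Also $|\sqrt k-\xi|\le[(\sqrt u-\xi)^2]^{1/2}$ for $\xi\ge0$. Therefore
$$
\|\sqrt u-\sqrt k\|_{\bar p,2r}\le C\inf_{\xi\ge0}\|\sqrt u-\xi\|_{\bar p,2r}\le Cr\langle d\rangle_{2r}^{1/2}.\tag{4}
$$

**Lemma 2.** Let $B_{2r}(x)\subset B_1$ and $t\le T$.

(a) For every $\varepsilon>0$,
$$
E_t(r)+r^2\!\int_0^tS\le\varepsilon E_t(2r)+C_\varepsilon X_t(2r)+Cr^2\big(K+\langle U_{(0,t)}\rangle_{2r}\big).
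$$
In particular, $r^2\int_0^tS\le CE_t(2r)$.

(b) There is a constant $p_0>1$ such that $\|\mathcal D_t\|_{p_0,r}\le C\langle\mathcal D_t\rangle_{2r}$.

(c) If $B_{4r}(x)\subset B_1$, then $E_T(x,r)\le CKr^{-n}$.

*Proof.* Put $W=A\nabla w\cdot\nabla w/(2g(w))$. The equation for $w$ gives the pointwise identity
$$
W_t=-A\nabla u\cdot\nabla w-ug'(w)W.
$$
By the choice of $k$, we have $\frac d{dt}[u\ln(u/k)]=[u_t\ln(u/k)]$. Test the equation for $u$ with $\zeta^2\ln(u/k)$. The cross terms cancel, and
$$
\begin{aligned}
\frac d{dt}\Big[u\ln\frac uk+W\Big]&+\Big[\frac{A\nabla u\cdot\nabla u}u+ug'(w)W\Big]+S\\
&=-[b\cdot\nabla u]+\mu(1-k)\Big[u\ln\frac uk\Big]-\frac{2\int\zeta\ln(u/k)\,j\cdot\nabla\zeta}{\int\zeta^2}.
\end{aligned}
$$
The first bracket is nonnegative, and it is at most $CK$ at $t=0$. The second is at least $c[d]-Ck$. Since $[u\ln(u/k)]\ge0$, the right side is at most
$$
\tfrac c2[d]+Ck+Cr^{-2}\langle\zeta u\ln^2(u/k)\rangle_{2r}.
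$$

To estimate the last term, use the elementary inequality
$$
u\ln^2(u/k)\le4(\sqrt u-\sqrt k)^2\,(1+\ln_+(u/k))^2.
$$
We have $\langle\zeta^n(1+\ln_+(u/k))^{2n}\rangle_{2r}\le C[1+u/k]\le C$. Hölder's inequality with $2/\bar p+1/n=1$, together with (4), now gives
$$
E_t(r)+r^2\!\int_0^tS\le C\int_0^t\inf_\xi\|\sqrt u-\xi\|^2_{\bar p,2r}+Cr^2\big(K+\langle U_{(0,t)}\rangle_{2r}\big).\tag{5}
$$
The embedding $H^1\subset L^{\bar p}$ is compact on a ball, so Ehrling's lemma gives (a).

For (b), let $q=2n/(n+1)<2$. The Sobolev–Poincaré inequality bounds the right side of (5) by $Cr^2(K+\int_0^t\|\sqrt d\|_{q,2r}^2)$. Minkowski's inequality then gives
$$
\langle\mathcal D_t\rangle_r\le C\langle\mathcal D_t^{q/2}\rangle_{2r}^{2/q}
$$
for all admissible balls. Gehring's lemma [10, Ch. V] turns this reverse Hölder inequality into (b).

For (c), let $M<\infty$ be the supremum of $r^nE_T(x,r)$ over all $B_{4r}(x)\subset B_1$. Cover $B_{2r}(x)$ by boundedly many balls of radius $r/2$ centred in it. Since $X_T(2r)\le\langle U_{(0,T)}\rangle_{2r}\le CKr^{-n}$, part (a) gives $M\le C\varepsilon M+C_\varepsilon K$. Take $\varepsilon$ small. ∎

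## 3. Consequences of the monotonicity of $w$

The function $a=ue^{-w}$ is comparable to $u$ and solves
$$
e^wa_t=\nabla\cdot\big(e^w(A\nabla a+ab)\big)+Ve^wa,\qquad V=ug(w)+f(u)/u.\tag{6}
$$
Let $\Phi\ge0$ be convex and $C^{1,1}$, and let $\eta$ be a cutoff. Test (6) with $\Phi'(a)\eta^2$ and discard the term $\int w_te^w\Phi\eta^2\le0$. This gives
$$
\begin{aligned}
\frac d{dt}\int e^w\Phi\eta^2+c\int\Phi''|\nabla a|^2\eta^2\le{}&C\int\Big(a^2\Phi''\eta^2+|\Phi'|(|\nabla a|+a)\eta|\nabla\eta|+\Phi\eta|\eta_t|\Big)\\
&+\int e^wVa\Phi'\eta^2.
\end{aligned}\tag{7}
$$
The gradient of $w$ does not appear.

**Lemma 3.** Let $B_r(x)\subset B_1$, $0\le t_0<t\le T$ and $\lambda>0$. Put $Q=B_r(x)\times(\max\{t_0,t-r^2\},t)$.

(a) If $t-r^2\ge t_0$, $\lambda\le r^{-2}$ and $|Q\cap\{a<\lambda\}|\le cr^{n+2}$, then $a(x,t)\ge\lambda/2$.

(b) Suppose that $a(t_0)\le\lambda$ on $B_r(x)$, and that $a\le M\lambda$ and $V\le Mr^{-2}$ in $Q$. If $|Q\cap\{a>\lambda\}|\le c_Mr^{n+2}$, then $a(x,t)\le2\lambda$.

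*Proof.* Let $Q_i$ be the corresponding cylinder of radius $r(1+2^{-i})/2$. Put $v_i=(\lambda(1+2^{-i})/2-a)_+$ in (a), and $v_i=(a-\lambda(2-2^{-i}))_+$ in (b). Let $Y_i=r^{-n-2}|Q_i\cap\{v_i>0\}|$.

In (a), we have $V\ge-\mu u\ge-Cr^{-2}$ wherever $v_i>0$. So in both cases, (7) with $\Phi=v_i^2$ and standard cutoffs $\eta_i$ equal to $1$ on $Q_{i+1}$ gives
$$
\sup_s\int(v_i\eta_i)^2+\iint|\nabla(v_i\eta_i)|^2\le C4^i\lambda^2r^nY_i.
$$
Here $C$ depends on $M$ in case (b). The parabolic Sobolev embedding into $L^{2(n+2)/n}$ yields $Y_{i+1}\le C^{i+1}Y_i^{1+2/n}$. Hence $Y_i\to0$ if $Y_0$ is small. ∎

**Lemma 4 (spreading of positivity).** Let $B_{4r}(x)\subset B_1$, $\sigma,\tau\in(0,1]$ and $0<\kappa\le r^{-2}$. Let $J=(s,s+\tau r^2)$, where $s\ge0$ and $s+2\tau r^2\le T$. If $u\ge\kappa$ on at least a fraction $\sigma$ of $B_r(x)\times J$, then
$$
u\ge c_{\sigma,\tau}\,\kappa\quad\text{on }B_r(x)\times[s+\tfrac32\tau r^2,\ s+2\tau r^2].
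$$

*Proof.* Let $\lambda=e^{-\Lambda}\kappa$, $L\ge3$ and $\ell(z)=(z-1-\ln z)\mathbf 1_{z<1}$. Put $\Phi(a)=\ell(a/\lambda+e^{-L})$. Then $\Phi=0$ where $u\ge\kappa$, and
$$
0\le\Phi\le L,\qquad(\Phi')^2\le\Phi'',\qquad-1\le a\Phi'\le0,\qquad a^2\Phi''\le1.
$$
Moreover $V\ge-\mu r^{-2}$ where $\Phi'\ne0$. For time-independent cutoffs at scale $r$, (7) therefore becomes
$$
\frac d{dt}\int e^w\Phi(a)\eta^2+c\int|\nabla\Phi(a)|^2\eta^2\le Cr^{n-2}.\tag{8}
$$
It follows that $\int_J\langle|\nabla\Phi(a)|^2\rangle_{3r}\le CL$.

For at least a fraction $\sigma/2$ of the times in $J$, $\Phi(a)$ vanishes on at least a fraction $\sigma/2$ of $B_r(x)$. At one of these times, Poincaré's inequality gives $\langle\Phi(a)\rangle_{3r}\le C_{\sigma,\tau}\sqrt L$. Applying (8) again from that time, we get
$$
\langle\Phi(a)\rangle_{2r}\le C_{\sigma,\tau}\sqrt L\quad\text{on }[s+\tau r^2,s+2\tau r^2].
$$
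On $\{a<e^{-L}\lambda\}$ we have $\Phi\ge L-2$. So this set has arbitrarily small relative measure when $L$ is large. Apply Lemma 3(a) at level $e^{-L}\lambda$ on cylinders of radius $r\sqrt{\tau/2}$. ∎

**Lemma 5 (time-integrated weak Harnack inequality).** For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $B_{8r}(x)\subset B_1$, $I=(t_0,t_1)\subset(0,T)$ and $C_\varepsilon U_I(x)\le1$, then
$$
\langle U_I\rangle_r\le\varepsilon E_{t_1}(2r)+C_\varepsilon U_I(x)+Cr^2\langle u(t_0)\rangle_{2r}.
$$

*Proof.* Fix $0<\sigma\le1/6$. Divide $I$ into consecutive intervals $J_1,\dots,J_m$ of length $l=\sigma r^2$, the last one possibly shorter. For $i\le m-2$, choose $\kappa_i>0$ so that, within $B_{2r}(x)\times J_i$, the set $\{u\ge\kappa_i\}$ has relative measure at least $\sigma$ and $\{u>\kappa_i\}$ has relative measure at most $\sigma$.

By Lemma 4, $u(x,\cdot)\ge c_\sigma\min\{\kappa_i,r^{-2}\}$ on the second half of $J_{i+1}$. Hence $\sum_i\min\{l\kappa_i,\sigma\}\le C_\sigma U_I(x)$. If the right side is less than $\sigma$, this says
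$$
\sum_{i\le m-2}l\kappa_i\le C_\sigma U_I(x).\tag{9}
$$

By Chebyshev's inequality, there is $s_i\in J_i$ at which $\{u>\kappa_i\}$ fills at most a fraction $3\sigma$ of $B_{2r}(x)$ and $\langle d(s_i)\rangle_{2r}\le3l^{-1}\int_{J_i}\langle d\rangle_{2r}$. Apply the Hölder and Sobolev–Poincaré inequalities to $(\sqrt{u(s_i)}-\sqrt{\kappa_i})_+$. This gives
$$
l\,k(s_i)\le Cl\kappa_i+C\sigma^{1/n}r^2\int_{J_i}\langle d\rangle_{2r}.
$$
By (3), $(\sqrt k)'\le Cr^{-1}\langle d\rangle_{2r}^{1/2}$. Therefore
$$
\int_{J_{i+2}}k\le2l\,k(s_i)+C\sigma^2r^2\int_{J_i\cup J_{i+1}\cup J_{i+2}}\langle d\rangle_{2r}.
$$
The first two intervals are estimated in the same way, starting from $k(t_0)$. Sum over $i$, use (9) and $\langle u\rangle_r\le Ck$, and take $\sigma$ small. ∎

**Lemma 6 (two boundedness criteria).** Let $R\le1/2$.

(a) If $V\le M$ on $B_R\times[t_0,t_1]$ and $u(t_0)\le L$ on $B_R$, then $u\le C_M(L+KR^{-n-2})$ on $B_{R/2}\times[t_0,t_1]$.

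(b) If
$$
E_{t_1}(x,r)\le(r/R)^{1/2}\qquad\text{for all }x\in B_R,\ r\le R,\tag{10}
$$
then $u\le CKR^{-n-2}$ on $B_{R/2}\times[0,t_1]$.

Part (a) does not use the form of $f$, and it uses $K$ only through $\sup_t\int u\le K$.

*Proof.* In case (b), letting $r\to0$ in (2) gives
$$
U_I(x)\le C|I|Ks^{-n}+C(s/R)^{1/2}\qquad\text{for }x\in B_R,\ s\le R,\ I\subset(0,t_1).
$$
So, given $\varepsilon>0$, there is $L=C_\varepsilon KR^{-n}\ge K$ such that $U_I\le\varepsilon$ on $B_R$ whenever $|I|\le1/L$. In this case put $t_0=0$.

In both cases, let $(x,t)$ maximize $(R-|x|)^{n+2}a$ on $\overline{B_R}\times[t_0,t_1]$. Put $\rho=R-|x|$ and $\lambda=a(x,t)/4$. It suffices to show that $\rho^{n+2}\lambda\le C(LR^{n+2}+K)$. We may therefore assume $\lambda\ge L$ and $\lambda\ge4\rho^{-2}$.

Take $r=\rho/2$ in (a), and $r=\lambda^{-1/2}\le\rho/2$ in (b). On the cylinder $Q$ of Lemma 3 we have $a\le2^{n+4}\lambda$ and $V\le Cr^{-2}$. Since $a(x,t)>2\lambda$, Lemma 3(b) forces
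$$
\iint_Qu\ge c\lambda r^{n+2}.
$$
In (a), this gives $\lambda\rho^{n+2}\le C_MK$. In (b), it gives $cr^n\le C\varepsilon r^n$, which is impossible for small $\varepsilon$. ∎

## 4. Decay where $w$ drops little

Fix $0\le t_0\le t_1\le T$ and a centre $x_0$. Put
$$
Y(r)=\langle w(t_0)-w(t_1)\rangle_r+\mu r^2\sup_{t\le t_1}\langle u(t)\rangle_r.
$$
Below, $\delta'$ denotes quantities that depend only on $\delta$ and the structural constants and tend to $0$ with $\delta$.

**Lemma 7.** Let $\delta$ be small, $B_{2r}(x_0)\subset B_1$ and $r,Y(r),Y(2r)\le\delta$. Then, for $0<\theta\le1/4$,
$$
X_{t_1}(\theta r)\le(C\theta+C_\theta\delta')E_{t_1}(2r)+C_\theta\big(E_{t_0}(r)+r^2\langle U_{(0,t_1)}\rangle_r\big).
$$

*Proof.* Put $A_0=A(x_0)$ and
$$
F=j-A_0\nabla u,\qquad\phi^2=\langle|F|^2/u\rangle_r,\qquad q=\langle d\rangle_{2r}+S.
$$
Lemma 2(a) gives $r^2\int_0^{t_1}q\le CE_{t_1}(2r)$. On $B_r(x_0)$ we have $|F|^2/u\le C(\omega(r)^2d+u+u|\nabla w|^2)$. Lemma 1, Hölder's inequality and Lemma 2(b) therefore give
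$$
r^2\int_0^{t_1}\phi^2\le\delta'E_{t_1}(2r)+CE_{t_0}(r)+Cr^2\langle U_{(0,t_1)}\rangle_r.\tag{11}
$$
Fix $t\in(0,t_1)$ and put
$$
I=((t-r^2)_+,t),\qquad P=\int_Iq,\qquad m=P+\sup_Ik.
$$

*Step 1: the mean and the source.* By (4) and Cauchy–Schwarz, $[|u-k|]\le Cr\sqrt{kq}$. Splitting at the level $u=Lk$, with $L=\delta^{-1/2}$, gives
$$
[|f(u)-f(k)|]\le C\mu(1+Lk)r\sqrt{kq}+2q/\ln L.
$$
Since $\mu r^2(1+k)\le C\delta$, these bounds and (3) imply
$$
\int_I\big(r^{-2}[|u-k|]+|\beta|\big)\le C\sqrt{mP},\qquad\int_I[|f(u)-f(k)|]\le\delta'\sqrt{mP}.\tag{12}
$$
Also $\int_I|f(k)|\le C\delta m$. Hence
$$
\operatorname{osc}_Ik\le C\sqrt{mP}+C\delta m.\tag{13}
$$

*Step 2: comparison with the heat equation.* The function $v=u-k$ solves
$$
v_t-\nabla\cdot(A_0\nabla v)=\nabla\cdot F+G-\beta,\qquad G=f(u)-[f(u)].
$$
Let $\Gamma$ be the heat kernel of $A_0$. Let $\eta$ be a smooth cutoff that equals $1$ on $B_{r/2}(x_0)\times(t-r^2/2,t]$ and vanishes near the parabolic boundary of $B_r(x_0)\times(t-r^2,t]$.

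For $x\in B_{r/4}(x_0)$, test with $\varphi(y,s)=\eta(y,s)\Gamma(x-y,t-s)$ over $B_r(x_0)\times I$. We obtain $v(x,t)=h(x)+z(x)$, where
$$
h=\iint v\,\big(\varphi_s+\nabla\cdot(A_0\nabla\varphi)\big)-\iint\beta\varphi,\qquad z=\iint(G\varphi-F\cdot\nabla\varphi)+\mathbf 1_{t<r^2}\int(v\varphi)|_{s=0}.
$$
The kernel in the first integral is supported away from the pole. It is $O(r^{-n-2})$, and its $x$-gradient is $O(r^{-n-3})$. In the second integral, $\beta$ depends only on time, so an $x$-derivative can be moved onto $\eta$. Thus (12) gives
$$
|h|+r|\nabla h|\le C\sqrt{mP}.
$$
Next, $\int|\varphi|\,dx\le1$, $\int|\nabla_y\varphi|\,dx\le C(t-s)^{-1/2}$ and $\langle|F|\rangle_r\le C\sqrt m\,\phi$. If $t<r^2$, then also $\langle|v(0)|\rangle_r\le Ck(0)\le C\sqrt{mK}$. Hence
$$
\langle|z|\rangle_{r/4}\le C\sqrt m\,\Psi,\qquad\Psi=\int_I\frac{\phi(s)\,ds}{\sqrt{t-s}}+\delta'\sqrt P+\sqrt K\,\mathbf 1_{t<r^2}.
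$$
With $k^*=k(t)+h(x_0)$, we conclude that
$$
\langle|u(t)-k^*|\rangle_{\theta r}\le C\sqrt m\,\big(\theta\sqrt P+\theta^{-n}\Psi\big).\tag{14}
$$

*Step 3: passing to $\sqrt u$.* Let $c_0$ be a small constant. If $P\le c_0m$, then (13) gives $k^*\ge m/2$, and we use $|\sqrt u-\sqrt{k^*}|\le|u-k^*|/\sqrt{k^*}$. If $P>c_0m$, we use $|\sqrt u-\sqrt{k^*_+}|^2\le|u-k^*|$ and Young's inequality. In both cases, (14) gives
$$
\inf_\xi\|\sqrt{u(t)}-\xi\|_{1,\theta r}^2\le C\theta P+C_\theta\Psi^2.
$$
Now integrate over $t\in(0,t_1)$. We have $\int P\,dt\le CE_{t_1}(2r)$. By Young's convolution inequality,
$$
\int_0^{t_1}\Psi^2\,dt\le Cr^2\int_0^{t_1}\phi^2+\delta'E_{t_1}(2r)+CKr^2.
$$
Since $Kr^2\le E_{t_0}(r)$, (11) completes the proof. ∎

**Lemma 8.** There is a constant $\delta>0$ with the following property. Let $B_{r_0}(x_0)\subset B_1$ and $0<r_*\le r_0\le\delta$. If $Y\le\delta$ on $[r_*,r_0]$, then
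$$
E_{t_1}(r)\le CM_0r^{1/2}\ \text{ on }[r_*,r_0],\qquad M_0=r_0^{-1/2}E_{t_1}(r_0)+\sup_{r\le r_0}r^{-1/2}E_{t_0}(r).
$$

*Proof.* Let $M=\sup_{[r_*,r_0]}r^{-1/2}E_{t_1}(r)$. By (2),
$$
r^2\langle U_{(0,t_1)}\rangle_r\le C(M_0+\delta^2M)r^{1/2}\quad\text{on }[r_*,r_0].
$$
For $r_*\le s\le\theta r_0/4$, apply Lemma 2(a) at radius $s$ with $\varepsilon=1/8$. Then apply Lemma 7 with $r=2s/\theta$. This gives
$$
s^{-1/2}E_{t_1}(s)\le\Big(\tfrac{\sqrt2}8+C\theta^{1/2}+C_\theta\delta'\Big)M+C_\theta M_0.
$$
For $\theta r_0/4\le s\le r_0$, the left side is at most $C_\theta M_0$ by inclusion of balls. Choose first $\theta$ and then $\delta$ so that the coefficient of $M$ is at most $1/2$. ∎

## 5. Proof of Theorem 2

By a translation and a dilation in $x$ alone, it suffices to bound $u(0,t)$.

For $R\le1/8$, call a time $t_1$ **$R$-regular** if (10) holds and $u\le R^{-2}$ on $B_{2R}\times[0,t_1]$. The time $0$ is $1/(8K)$-regular. By Lemma 6(b), condition (10) alone implies that $t_1$ is $c(R/K)^n$-regular.

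**Claim.** There is a constant $\varepsilon_*>0$ with the following property. If $t_0$ is $R$-regular, $I=(t_0,t_1)$ and $U_I(0)\le\varepsilon_*$, then $t_1$ is $c(R/K)^N$-regular.

*Proof of the claim.* Until $\varepsilon_*$ is fixed, all constants are independent of it.

*Smallness at one scale.* Use the centre $0$ and radii $r\le R/4$. Splitting the time integral at $t_0$ gives $X_{t_1}(2r)\le CE_{t_0}(2r)+\langle U_I\rangle_{2r}$. So Lemma 2(a) yields
$$
E_{t_1}(r)\le\tfrac18E_{t_1}(2r)+C(r/R)^{1/2}+C\langle U_I\rangle_{2r}.
$$
Apply Lemma 5 with a fixed small $\varepsilon$. If $\varepsilon_*$ is small enough, we get
$$
E_{t_1}(r)\le\tfrac18E_{t_1}(2r)+\tfrac18E_{t_1}(4r)+C(r/R)^{1/2}+C\varepsilon_*.
$$
Lemma 2(c) bounds $E_{t_1}$ by $CKR^{-n}$ on $[R/4,R]$. Since $(\sqrt2+2)/8<1/2$, induction over dyadic ranges of $r$ gives
$$
E_{t_1}(0,r)\le CKR^{-n}(r/R)^{1/2}+C\varepsilon_*\qquad(r\le R).
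$$
Put $r_0=c\varepsilon_*^2R^{2n+1}K^{-2}$. Then $E_{t_1}(0,6r_0)\le C\varepsilon_*$. By Lemma 5, the mean of $U_I$ over $B_{3r_0}$ is also at most $C\varepsilon_*$. Hence, for every centre $x_0\in B_{r_0}$,
$$
E_{t_1}(r)+\langle U_I\rangle_r\le C\varepsilon_*\qquad(r_0\le r\le2r_0).\tag{15}
$$
In particular, $M_0\le C\varepsilon_*r_0^{-1/2}$ in Lemma 8.

*Smallness at all smaller scales.* We have $w(t_0)-w(t_1)\le CU_I$. For times up to $t_0$, we have $u\le R^{-2}$. For later times, we integrate the upper bound for $k'$ in (3). Together these give
$$
Y(r)\le C\big((r/R)^2+\langle U_I\rangle_{2r}+E_{t_1}(2r)\big)\qquad(r\le r_0).\tag{16}
$$
By (15), $Y\le\delta$ on $[r_0/2,r_0]$ if $\varepsilon_*$ is small.

Suppose that $Y\le\delta$ on $[r_*,r_0]$. Lemma 8 and (2) extend (15) to $[r_*,2r_0]$, with a constant independent of $r_*$. Then (16) gives $Y\le C\varepsilon_*$ on $[r_*/2,r_0]$. Fix $\varepsilon_*$ so small that $C\varepsilon_*\le\delta$.

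By induction, $Y\le\delta$ on $(0,r_0]$. Lemma 8 now gives (10) with $r_0$ in place of $R$, which proves the claim. ∎

*Boundedly many steps.* Put $\delta_1=\delta$ if $\mu=0$. If $\mu>0$, choose $\delta_1>0$ with $g(\delta_1)\le\mu$. Define $\tau_i$ by $\int_0^{\tau_i}u(0,t)\,dt=i\varepsilon_*$, and set $\tau_i=T$ if there is no such time.

As long as $\tau_{i+1}<T$ and $w(0,\tau_{i+1})>\delta_1/2$, the function $w(0,\cdot)$ drops by at least $\varepsilon_*g(\delta_1/2)$ on $(\tau_i,\tau_{i+1})$. So for some $i\le C$, either $\tau_i=T$ or $w(0,\tau_i)\le\delta_1/2$. By the claim, $\tau_i$ is $R$-regular with $R\ge cK^{-N}$. If $\tau_i=T$, we are done.

*The last step.* Otherwise, Lemma 1, (10) and Morrey's Dirichlet growth theorem give
$$
|w(x,\tau_i)-w(0,\tau_i)|\le C(|x|/R)^{1/4}\quad\text{on }B_{R/4}.
$$
Since $w$ decreases in time, $w\le\delta_1$ on $B_{2r_0}\times[\tau_i,T]$, where now $r_0=cR$.

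If $\mu>0$, then $V\le\mu$ on this set, and Lemma 6(a) finishes the proof.

If $\mu=0$, take $(t_0,t_1)=(\tau_i,T)$. Then $Y\le\delta$ on $(0,r_0]$ for every centre in $B_{r_0}$. Lemma 2(c) gives $M_0\le CKR^{-n-1}$. So Lemma 8 yields (10) at time $T$, with a radius at least $cK^{-N}$ for a larger $N$. Lemma 6(b) finishes the proof. ∎

## 6. Proof of Theorem 1

Put $A=\mathbb D$, $b=\nabla\cdot\mathbb D$ and $f(u)=\mu u(1-u^\gamma)$. Constants may now depend on all the data.

We use the Schauder and $W^{2,1}_p$ estimates for linear parabolic problems [9, Ch. IV], and the following gradient estimate. Suppose that $v_t=\nabla\cdot(A\nabla v+F)+G$, with zero flux $(A\nabla v+F)\cdot\nu=0$. If $2\le q\le p<\infty$ and $1/q-1/p\le1/(n+2)$, then on $\Omega\times(0,t)$, for $t\le T$,
$$
\|\nabla v\|_{L^p}\le C_T\big(\|F\|_{L^p}+\|G\|_{L^q}+\|v(0)\|_{C^1}\big).\tag{17}
$$
For $F$, this is the $L^p$ theory of the conormal problem [11]. For $G$, it is the $W^{2,1}_q$ estimate followed by Sobolev embedding.

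### Local existence

Let $\Theta'(s)=e^{-s}/g(s)$, so that $\Theta(0+)=-\infty$. In terms of $a$, system (1) reads
$$
\begin{aligned}
&a_t-\nabla\cdot(A\nabla a+ab)=\nabla w\cdot(A\nabla a+ab)+Va,\qquad(A\nabla a+ab)\cdot\nu=0,\\
&\Theta(w)=\Theta(w_0)-\int_0^ta\,ds.
\end{aligned}\tag{18}
$$
Use the norm $\|a\|_{C^{\alpha,\alpha/2}}+\|\nabla a\|_{C^{\alpha,\alpha/2}}$, and consider the unit ball about $a_0$ of functions with $a(0)=a_0$. For small $T$, the right side of the first equation is a Lipschitz map from this ball into $C^{\alpha,\alpha/2}$.

Solving the linear problem gives a function in $C^{2+\alpha,1+\alpha/2}$. On functions vanishing at $t=0$, the embedding back into the original space has norm $o(1)$ as $T\to0$. The contraction principle therefore gives a unique local solution.

The solution stays positive by the maximum principle. It continues as long as its $C^{2+\alpha,1+\alpha/2}$ norm stays bounded. Its mass $m(t)=\int_\Omega u$ satisfies $m'\le\mu m$ and, by Jensen's inequality, $m\le\max\{m(0),|\Omega|\}$.

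### Reduction of the boundary to the interior

Let $\pi(y')$ parametrize a piece of $\partial\Omega$, and put $H_0(y',s)=\pi(y')-s(A\nu)(\pi(y'))$. Replace $s$ by the coordinate
$$
y_n=\int_0^s|\det DH_0(y',s')|\,ds'.
$$
This gives a $C^1$ chart $H$ with $|\det DH|=1$ and with $\partial_nH$ parallel to $A\nu$ on $\{y_n=0\}$.

In this chart the system keeps its form, with coefficients $\tilde A=(DH)^{-1}A(DH)^{-T}$ and $\tilde b=(DH)^{-1}b$. On $\{y_n=0\}$ we have $\tilde A_{in}=0$ for $i<n$. Even reflection of $u$ and $w$ therefore produces a continuous elliptic matrix and a bounded drift. By the no-flux condition, the reflected pair is a Lipschitz weak solution.

After a dilation in space, the results of §§2–5 thus apply near every point of $\overline\Omega$.

### Global existence

**Lemma 9.** Let $\mathcal O\subset\overline\Omega$ be relatively open, and let $\mathcal K\subset\mathcal O$ be compact. On bounded time intervals, the $C^{2+\alpha,1+\alpha/2}$ norms of $u$ and $w$ over $\mathcal K$ are bounded a priori. The bound depends on $\mathbb D$ only through its ellipticity and its $C^{2+\alpha}$ norm on $\mathcal O$.

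*Proof.* All bounds below are local in $\mathcal O$. If $\mu=0$ or $\gamma=1$, Theorem 2 with $K=C(1+T)$ gives
$$
u\le C(1+T)^N\quad\text{for }t\le T.\tag{19}
$$
If $\mu>0$ and $\gamma>1$, then $V\le C$, and Lemma 6(a) bounds $u$ independently of $T$.

Now (7) with $\Phi=a^2$ bounds $\nabla a$ in $L^2$. By (18), $\nabla w$ and $\nabla u$ are then bounded in $L^2$ too.

Suppose that both gradients are bounded in $L^q$, and let $p$ be as in (17). For a spatial cutoff $\eta$, apply (17) to $v=\eta u$, with
$$
F=\eta u(b-A\nabla w)-uA\nabla\eta,\qquad G=\eta f(u)-j\cdot\nabla\eta.
$$
Only the values of $A$ near $\operatorname{supp}\eta$ matter. We also have
$$
\nabla w=g(w)\Big(\frac{\nabla w_0}{g(w_0)}-\int_0^t\nabla u\Big).\tag{20}
$$
Consequently,
$$
\|\eta\nabla w(t)\|_p^p\le C+C\int_0^t\|\eta\nabla u\|_p^p\le C+C\int_0^t\|\eta\nabla w\|_p^p.
$$
Gronwall's lemma bounds both gradients in $L^p$. Finitely many repetitions reach any $p<\infty$.

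The right side of the first equation in (18) is now bounded in every $L^p$. The $W^{2,1}_p$ estimates bound $a$ and $\nabla a$ in $C^{\alpha,\alpha/2}$, and hence also $w$ and $\nabla w$. Schauder estimates complete the proof. ∎

Taking $\mathcal O=\mathcal K=\overline\Omega$ proves global existence.

### Depletion and boundedness

The case $\mu>0$, $\gamma>1$ was settled above, so let $\gamma=1$. If $\int_0^\infty m<\infty$, Theorem 2 applies with $K$ independent of $T$, and $u$ is bounded.

Otherwise, for integers $T$, put $\Sigma_T=\sum_{i=1}^Tm(i)$. Since $m'\le\mu m$, we have $\int_0^Tm\le C(1+\Sigma_T)$, and so $\Sigma_T\to\infty$. Lemma 2(c) gives
$$
\int_0^T\!\!\int_\Omega d\le C(1+\Sigma_T).
$$
Call $i$ *good* if $\int_{i-1}^i\int_\Omega d\le C_1m(i)$. For large $C_1$, the good indices contribute at least $\Sigma_T/2-C$ to $\Sigma_T$.

Let $i$ be good. For at least half of the times $t\in(i-1,i)$, Sobolev's inequality gives $\|u(t)\|_{n/(n-1)}\le Cm(i)$, while $\|u(t)\|_1\ge e^{-\mu}m(i)$. By Hölder's inequality, $u\ge c\,m(i)$ on a subset of $\Omega\times(i-1,i)$ of measure at least $c$.

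Apply Lemma 4 along chains in a fixed finite cover of the connected set $\overline\Omega$ by coordinate balls. This gives $U_{(i-1,i+C)}\ge c\,m(i)$ everywhere in $\overline\Omega$. Summing over the good indices,
$$
\min_{\overline\Omega}U_{(0,T+C)}\ge c\Sigma_T-C.\tag{21}
$$
Hence $w\to0$ uniformly. If $\mu>0$, then eventually $V\le\mu$, and Lemma 6(a) shows that $u$ is bounded.

### Exponential convergence

Let $\mu=0$ and $g'(0)>0$. Then $\Sigma_T=Tm(0)$, so (21) gives $w\le Ce^{-ct}$.

Fix $p>n+2$ and put $y(t)=\int_0^t\|\nabla u\|_p^p$. By (19) and (20),
$$
\|u\nabla w(t)\|_p^p\le Ce^{-ct}(1+y(t)).
$$
Applying (17) with cutoffs on unit time intervals and summing gives
$$
y(t)\le C+C\int_0^t\big(\|u\|_p^p+\|u\nabla w\|_p^p\big),
$$
with $C$ independent of $t$. By (19) and Gronwall's lemma, $y$ grows at most polynomially. Therefore $\|u\nabla w(t)\|_p\le Ce^{-ct}$.

The positive steady state $u_\infty$ exists and is unique by the Krein–Rutman theorem, because constants solve the adjoint problem. Its flux $J=A\nabla u_\infty+u_\infty b$ is divergence free and tangent to $\partial\Omega$.

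Let $\varphi=u/u_\infty-1$. Then $\int u_\infty\varphi=0$ and $\int(1+\varphi)J\cdot\nabla\varphi=0$. Testing the equation with $\varphi$ gives
$$
\frac12\frac d{dt}\int u_\infty\varphi^2+\int u_\infty A\nabla\varphi\cdot\nabla\varphi=\int uA\nabla w\cdot\nabla\varphi.
$$
Poincaré's inequality now gives exponential decay of $u-u_\infty$ in $L^2$. This difference solves a linear equation with source $-\nabla\cdot(uA\nabla w)$. Since $p>n+2$, the $L^2$–$L^\infty$ estimate [9, Ch. III] on unit time intervals gives exponential decay in $L^\infty$. ∎

## 7. Proof of Theorem 3

We approximate $\mathbb D$ by positive definite tensors.

* In case (a), let $\mathbb D_\varepsilon=\mathbb D+\varepsilon\psi\,\mathrm{Id}$, where $\psi\in C_c^\infty(\Omega;[0,1])$ equals $1$ near $Z$.
* In case (b), let $\mathbb D_\varepsilon=\varrho_\varepsilon\mathrm{Id}$ with $\varrho_\varepsilon=\vartheta_\varepsilon(\varrho)$. Here $\vartheta_\varepsilon$ is smooth and convex, equals $2\varepsilon$ on $[0,\varepsilon]$, and is the identity on $[3\varepsilon,\infty)$. Thus $\varrho_\varepsilon\ge\varrho$ and $|\nabla\varrho_\varepsilon|\le|\nabla\varrho|$.

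For small $\varepsilon$, we have $\mathbb D_\varepsilon=\mathbb D$ near $\partial\Omega$. Theorem 1 therefore gives solutions $(u_\varepsilon,w_\varepsilon)$ with the original data. By Lemma 9, a subsequence converges in $C^{2,1}_{\rm loc}((\overline\Omega\setminus Z)\times[0,\infty))$.

Since $|Z|=0$, Vitali's theorem gives the weak formulation once $u_\varepsilon(t)$, $\nabla\cdot(\mathbb D_\varepsilon u_\varepsilon)$ and $u_\varepsilon\mathbb D_\varepsilon\nabla w_\varepsilon$ are shown to be uniformly integrable. In the following estimates we omit the index $\varepsilon$ on $u$ and $w$.

*Case (a).* With $A=\mathbb D_\varepsilon$ and $b=\nabla\cdot A$,
$$
\begin{aligned}
\frac d{dt}\int\Big(u\ln u+\frac{A\nabla w\cdot\nabla w}{2w}\Big)&+\int\Big(\frac{A\nabla u\cdot\nabla u}u+\frac{uA\nabla w\cdot\nabla w}{2w}\Big)\\
&=\int u\,\nabla\cdot(\psi b)-\int(1-\psi)\,b\cdot\nabla u.
\end{aligned}
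$$
The matrix $A$ is uniformly elliptic on $\operatorname{supp}(1-\psi)$. So the right side is at most $C+\frac12\int A\nabla u\cdot\nabla u/u$.

On bounded time intervals, this bounds $\int u\ln u$ and the dissipation. Hence $u(t)$ is uniformly integrable. Each flux is $\sqrt u$ times a function bounded in $L^2(\Omega\times(0,T))$, so the fluxes are uniformly integrable too.

*Case (b).* We use a weighted entropy, as in the one-dimensional argument of [4]. With $v=\varrho_\varepsilon u$, we have $j=\nabla v-v\nabla w$ and
$$
\begin{aligned}
\frac d{dt}\int\Big(u\ln v+\frac{\varrho_\varepsilon|\nabla w|^2}{2w}\Big)+\int\Big(\frac{|\nabla v|^2}v+\frac{v|\nabla w|^2}{2w}\Big)&=\int u\,\nabla\varrho_\varepsilon\cdot\nabla w\\
&\le\int\frac{v|\nabla w|^2}{4w}+\int uw\frac{|\nabla\varrho|^2}\varrho.
\end{aligned}
$$
Now $\int_0^\infty uw\,dt\le w_0$ pointwise, and $u\ln v\ge-1/\varrho$. Therefore
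$$
\sup_{t>0}\int u\ln_+v+\int_0^\infty\!\!\int\Big(\frac{|\nabla v|^2}v+v|\nabla w|^2\Big)\le C.\tag{22}
$$
For measurable $G\subset\Omega$ and $L>1$, it follows that
$$
\int_Gu(t)\le L\int_G\varrho^{-1}+\frac C{\ln L}.
$$
So $u(t)$ is uniformly integrable, uniformly in $\varepsilon$ and $t$. The fluxes are handled as in case (a).

It remains to prove convergence for the limit solution in case (b). By (22), Cauchy–Schwarz and Fatou's lemma,
$$
\int_0^\infty\big(\|\nabla(\varrho u)\|_1^2+\|j\|_1^2+\|uw\|_1\big)\,dt<\infty.\tag{23}
$$
By the Dunford–Pettis theorem, every sequence $t_i\to\infty$ has a subsequence with $u(t_i)\rightharpoonup\bar u$ in $L^1$. The weak formulation and (23) show that $\int_{t_i}^{t_i+1}u\,dt$ has the same weak limit.

Hence (23) gives $\nabla(\varrho\bar u)=0$ in $\Omega$, and conservation of mass identifies $\bar u$ as the stated profile. Finally, let $\bar w$ be the decreasing limit of $w(t)$. Then (23) gives $\int\bar u\bar w=0$. Since $\bar u>0$, we conclude that $\bar w=0$ almost everywhere. ∎

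## References

1. F. Heihoff, *Global solutions to a haptotaxis system with a potentially degenerate diffusion tensor in two and three dimensions*, arXiv:2202.07112.
2. L. Corrias, B. Perthame, H. Zaag, *A chemotaxis model motivated by angiogenesis*, C. R. Acad. Sci. Paris, Ser. I 336 (2003), 141–146.
3. L. Corrias, B. Perthame, H. Zaag, *Global solutions of some chemotaxis and angiogenesis systems in high space dimensions*, Milan J. Math. 72 (2004), 1–28.
4. M. Winkler, *Singular structure formation in a degenerate haptotaxis model involving myopic diffusion*, J. Math. Pures Appl. 112 (2018); arXiv:1706.05211.
5. M. Winkler, C. Surulescu, *Global weak solutions to a strongly degenerate haptotaxis model*, Commun. Math. Sci. 15 (2017).
6. F. Shi, W. Wang, G. Yang, *Global regularity for the chemotaxis–Stokes system with signal consumption in $\mathbb R^3$*, arXiv:2609.35204.
7. *Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension*, arXiv:2612.03707.
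8. N. Mohan, D. Katsaounis, *Global classical solutions for a metastatic cancer invasion model with negative haptotaxis*, arXiv:2610.01268.
9. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
10. M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.
11. H. Dong, D. Kim, *$L_p$ solvability of divergence type parabolic and elliptic systems with partially BMO coefficients*, Calc. Var. Partial Differential Equations 40 (2011).
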